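\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,geometry,hyperref}
\usepackage{enumitem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}

\begin{document}

\title{An Upper Bound for the Number of Domains\\ Cut Out by a Real Hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A real hypersurface of degree $d$, with arbitrary singularities, cuts $\RR P^n$ into at most $\frac12d^n+O(d^{n-1})$ domains for $n\geqslant2$. In the plane, unions of lines attain this bound. The problem of finding the maximal number of domains in higher dimension was raised by V.~Arnold. We prove that the constant $\frac12$ is not optimal for any $n\geqslant3$. For $n$ odd, we show that the bound given for nonsingular hypersurfaces by the Smith--Thom and Petrovsky--Oleinik inequalities holds asymptotically for all hypersurfaces. In particular, a real surface of degree $d$ cuts $\RR P^3$ into at most $\frac5{12}d^3+O(d^2)$ domains. The same bounds hold for the number of connected components of the real hypersurface. The optimal constants remain unknown.
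\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Domains cut out by a real hypersurface}

Let $F$ be a non-zero real homogeneous polynomial of degree $d$ in $n+1$ variables, with $n\geqslant2$. It defines a hypersurface $X\subset\CC P^n$, with real locus $\RR X\subset\RR P^n$. We make no assumption on $X$: it may be reducible, and its singular locus may have positive dimension. The connected components of $\RR P^n\backslash\RR X$ are called the \textit{domains} of $F$. We set
$$M_n(d)=\max_F\, b_0(\RR P^n\backslash\RR X),\qquad M'_n(d)=\max_F\, b_0(\RR X),$$
where $b_0$ is the number of connected components. Throughout the paper $n$ is fixed, and the constants in $O(\cdot)$ depend only on $n$.

\begin{expl}
A union of $d$ generic hyperplanes has $\frac1{n!}d^n+O(d^{n-1})$ domains. For $n=2$, their number is $\frac{d(d-1)}2+1$.
\end{expl}

V.~Arnold came to the problem of determining $M_n(d)$ through the question whether Courant's nodal domain theorem extends to linear combinations of eigenfunctions, see \cite{arnold2011}. Such an extension would imply that unions of hyperplanes are asymptotically optimal. They are in the plane, but the surfaces constructed by O.~Viro \cite{viro} show that they are not in $\RR P^3$.

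The theorems of J.~Milnor \cite{milnor} and H.~Warren \cite{warren} give upper bounds of order $d^n$. More precisely, counting critical points yields
\begin{equation}\label{half}
M_n(d),\ M'_n(d)\ \leqslant\ \frac12d^n+O(d^{n-1}).
\end{equation}
A proof is recalled in Remark \ref{remhalf}. To our knowledge, no smaller constant has been obtained without assumptions on the singularities.

\subsection{The nonsingular case}

More is known when $X$ is nonsingular and $n=2m+1$ is odd. The Smith--Thom inequality bounds the total mod $2$ Betti number of $\RR X$ by $d^n+O(d^{n-1})$. The inequality of I.~Petrovsky and O.~Oleinik \cite{po}, in the form due to V.~Kharlamov \cite{kharlamov}, bounds $|\chi(\RR X)|$ by the Hodge number $h^{m,m}(X)$. We refer to \cite{dk} for both. For any $n\geqslant2$, put
$$v_n=\vol\left\{t\in[0,1]^n\ :\ t_1+\dots+t_n\leqslant\left\lfloor\frac{n-1}2\right\rfloor\right\}.$$
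Thus $v_2=0$, $v_3=\frac16$, $v_4=\frac1{24}$, $v_5=\frac9{40}$, and $v_n$ tends to $\frac12$. The number $h^{m,m}(X)-1$ counts the tuples $(a_0,\dots,a_n)$ of integers between $1$ and $d-1$ with sum $(m+1)d$, so that
\begin{equation}\label{hodge}
h^{m,m}(X)=(1-2v_n)d^n+O(d^{n-1}).
\end{equation}
Each component of $\RR X$ contributes at least $2$ to the sum of the even Betti numbers. This gives the following classical statement.

\begin{theo}[Smith--Thom, Petrovsky--Oleinik]\label{classical}
If $n\geqslant3$ is odd and $X$ is nonsingular, then $\RR X$ and its complement have at most $\frac{1-v_n}2d^n+O(d^{n-1})$ connected components.
\end{theo}

For surfaces the constant is $\frac5{12}$. In the other direction, a construction of F.~Bihan, applied to plane curves found by E.~Brugall\'e, gives the following.

\begin{theo}[Bihan \cite{bihan}, Brugall\'e \cite{brugalle}]\label{lower}
There are nonsingular real surfaces of degree $d$ in $\RR P^3$ with at least $\left(\frac38-o(1)\right)d^3$ connected components.
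\end{theo}

Theorem \ref{classical} does not pass to singular hypersurfaces by perturbation. In an affine chart, replacing the equation $f=0$ by $f=\varepsilon$ keeps the positive domains apart, but may merge the negative ones. Treating the two signs separately doubles the constant, which is then worse than \eqref{half}. Inequalities of Petrovsky type in the presence of isolated singularities have been studied by Viro, Kharlamov and S.~Finashin, see \cite{finashin} and the references there. Here we also have to allow non-isolated singularities, such as those of a union of planes.

\subsection{Results for arbitrary hypersurfaces}

Our main result is that Theorem \ref{classical} holds with no assumption on $X$. For surfaces it has an explicit form.

\begin{theo}\label{surfaces}
Let $f$ be a real polynomial of degree $d\geqslant1$ in three variables. Each of the subsets $\{f\neq0\}$ and $\{f=0\}$ of $\RR^3$ has at most
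$$\frac{5d^3-12d^2+10d}{12}$$
bounded connected components. Moreover, $M_3(d)$ and $M'_3(d)$ are at most $\frac5{12}d^3+O(d^2)$.
\end{theo}

\begin{theo}\label{main}
Let $n\geqslant3$. Then $M_n(d)$ and $M'_n(d)$ are at most $c_nd^n+O(d^{n-1})$, where
$$c_n=\frac12-\frac{v_n}2\ \text{ if $n$ is odd},\qquad c_n=\frac12-\frac{v_n}6\ \text{ if $n$ is even}.$$
\end{theo}

For instance $c_4=\frac{71}{144}$ and $c_5=\frac{31}{80}$, and $c_n$ tends to $\frac14$ along odd $n$. This decides in every dimension whether \eqref{half} is asymptotically sharp.

\begin{coro}
For $n\geqslant2$, one has $\limsup_{d\to\infty}M_n(d)/d^n=\frac12$ if and only if $n=2$.
\end{coro}

\begin{rem}
We do not determine the exact asymptotics of $M_n(d)$, and in this respect Arnold's problem stays open. For surfaces, Theorems \ref{lower} and \ref{surfaces} give
$$\frac38\leqslant\liminf_{d\to\infty}\frac{M_3(d)}{d^3}\leqslant\limsup_{d\to\infty}\frac{M_3(d)}{d^3}\leqslant\frac5{12}.$$
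For $n$ odd, any further decrease of $c_n$ would improve Theorem \ref{classical} itself.
\end{rem}

The proof does not try to preserve the domains under smoothing. We record each bounded domain by its two extreme points for a linear function, and these give two real half-branches of a polar curve. After smoothing, each branch produces critical points of the linear function on the hypersurface. If a half-branch carries no real critical point, a pair of complex conjugate critical points makes up for it. This compensation fails only at certain ordinary double points, and those are controlled by Hodge theory.

Section 2 introduces the polar branches and contains the local computations. Section 3 bounds the Euler characteristic of a smoothing, which is needed for $n$ odd. Section 4 contains the residue argument that replaces it for $n$ even. The theorems are proved in Section 5. The proof for surfaces uses neither Subsection 3.3 nor Section 4.

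\section{Polar curves and their real branches}

\subsection{Generic coordinates}

Our bounds increase with $d$, so we may replace $F$ by its square-free part. From now on $X$ is reduced, of degree $d\geqslant2$. In particular $\dim\Sing X\leqslant n-2$. We put
$$D=d(d-1)^{n-1}.$$

Choose a real hyperplane $\{X_0=0\}$ at infinity and real affine coordinates $(x,y)$ on its complement, with $y=(y_1,\dots,y_{n-1})$. Let $f(x,y)$ be the affine equation of $X$. A vector is \textit{vertical} if $dx$ vanishes on it. We write $f_y=(f_{y_1},\dots,f_{y_{n-1}})$, and call
$$A=(f_{y_iy_j})_{1\leqslant i,j\leqslant n-1}$$
the \textit{vertical Hessian}.

At a point $p\in\Sing X$, let $K_p$ be the kernel of the full Hessian of a local equation of $X$. The point $p$ is a \textit{node} if $K_p=0$. Let $\Sigma_r$ be the locally closed set of singular points with $\dim K_p=r$. Its tangent space at $p$ is contained in $K_p$, so $\dim\Sigma_r\leqslant r$. Let $\Sigma_r^\circ$ be the set of points where $\Sigma_r$ is smooth of dimension $r$.

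\begin{lem}\label{generic}
For a dense set of choices of real coordinates, the following conditions hold.
\begin{enumerate}[label=(G\arabic*)]
\item The equations $f_y=0$ have independent differentials at each of their solutions in $\CC^n\backslash X$.
\item The matrix $A$ is invertible at each smooth point of $X\cap\CC^n$ where $f_y=0$.
\item If $p\in\Sigma_r\cap\CC^n$ with $r\geqslant1$, and $K_p$ is vertical, then $p\in\Sigma_r^\circ$, and $p$ is a non-degenerate critical point of $x|_{\Sigma_r^\circ}$.
\item On the closure of each bounded component of $\RR^n\backslash X$ or of $\RR^n\cap X$, the function $x$ has a unique minimum point and a unique maximum point.
\end{enumerate}
\end{lem}

\begin{proof}
Condition (G1) is Bertini's theorem for the linear system of partial derivatives of $F$, whose base locus is $\Sing X$.

A generic linear function has only non-degenerate critical points on a given smooth locally closed subvariety of $\CC^n$. For the smooth part of $X$ this gives (G2), since the Hessian of $x|_X$ at a critical point is $-A/f_x$. For $\Sigma_r^\circ$ it gives the second assertion of (G3).

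For the first assertion of (G3), the hyperplanes through $p$ which contain the directions of $K_p$ form a projective space of dimension $n-1-r$. As $p$ runs through $\Sigma_r\backslash\Sigma_r^\circ$, which has dimension at most $r-1$, they form a set of dimension at most $n-2$ in the dual projective space. A generic pencil $\{x=\text{const}\}$ avoids this set.

These three conditions hold on a non-empty Zariski open set of choices. Finally, for a fixed hyperplane at infinity there are finitely many components, and almost every linear function has a unique minimum point and a unique maximum point on a given compact set.
\end{proof}

We fix such coordinates. The next lemma allows us to consider only bounded components.

\begin{lem}\label{unbounded}
The number $b_0(\RR P^n\backslash\RR X)$, resp.\ $b_0(\RR X)$, exceeds the number of bounded components of $\RR^n\backslash X$, resp.\ of $\RR^n\cap X$, by at most $O(d^{n-1})$.
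\end{lem}

\begin{proof}
By \cite{milnor,warren}, the zero set of a polynomial of degree at most $2d$ on $\RR^{n-1}$, and its complement, have $O(d^{n-1})$ components. All the unbounded components meet a sufficiently large sphere. Stereographic projection of this sphere shows that their number is $O(d^{n-1})$. The same estimate applies to the components of $\RR X$ contained in the hyperplane at infinity.
\end{proof}

\subsection{Order and weight of a branch}

By (G1), the set $\{f_y=0\}\backslash X$ is a smooth curve in $\CC^n\backslash X$, possibly empty. Let $\Gamma\subset\CC^n$ be the closure of the union of its irreducible components on which $x$ is not constant. This is the \textit{polar curve} of $f$ with respect to $x$, a standard tool of singularity theory, see \cite{teissier}. By (G1) again, $\det A$ vanishes at a point of $\Gamma\backslash X$ exactly when this point is critical for $x|_\Gamma$. Hence $\det A$ has finitely many zeros on $\Gamma$. Notice also that
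\begin{equation}\label{df}
df=f_x\,dx\quad\text{along }\Gamma.
\end{equation}

By a \textit{branch} we mean a local irreducible branch of $\Gamma$ at a point of the finite set $\Gamma\cap X$. This point is the \textit{center} of the branch. A branch is \textit{real} if it is invariant under conjugation. It then has an injective parametrization $\tau\mapsto\gamma(\tau)$ which commutes with conjugation, and two real \textit{half-branches}, given by small $\tau>0$ and small $\tau<0$. Along a half-branch, the sign of $f$ and the signature of $A$ are constant. We say that the half-branch is \textit{definite} if $A$ is positive definite or negative definite along it.

\begin{defi}
The \textit{order} $e(\beta)\geqslant1$ of a branch $\beta$ is the order of vanishing of $f$ on its normalization. The \textit{weight} $w(\beta)$ is $0$ if $\beta$ is not real. For a real branch with center $p$, it is defined as follows.
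\begin{itemize}[label=-]
\item If $X$ is smooth at $p$, then $w(\beta)=1$ if $A(p)$ is definite, and $w(\beta)=0$ otherwise.
\item If $X$ is singular at $p$, then $w(\beta)\in\{0,1,2\}$ is the number of definite half-branches of $\beta$.
\end{itemize}
The \textit{total weight} is $W=\sum_\beta w(\beta)$.
\end{defi}

At a smooth point of $X$, condition (G2) shows that $\Gamma$ is smooth and parametrized by $x$. There is a single branch, and it has order $1$ by \eqref{df}. At a singular point of $X$, every branch has order at least $2$. In particular, $w(\beta)\leqslant e(\beta)$ in all cases.

\begin{expl}
Let $n=3$.
\begin{itemize}[label=-]
\item For the cone $f=y_1^2+y_2^2-x^2$, the polar curve is the $x$-axis, and $e=w=2$.
\item For the triple point $f=y_1y_2(x-y_1-y_2)$, the polar curve is the line $y_1=y_2=x/3$. On this line $f=x^3/27$ and $A=-\frac x3\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, so $e=3$ and $w=2$. The two half-branches lie in domains of opposite signs.
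\end{itemize}
\end{expl}

\begin{lem}\label{bezout}
For small $\varepsilon>0$, the system $f=\varepsilon$, $f_y=0$ has exactly $e(\beta)$ solutions on each branch $\beta$, and they are simple. In particular, $\sum_\beta e(\beta)\leqslant D$.
\end{lem}

\begin{proof}
In a suitable parameter, $f=\tau^{e(\beta)}$ on $\beta$. Where $f_y=0$, the Jacobian of the system is $f_x\det A$. By \eqref{df}, it does not vanish on a small punctured branch. The inequality follows from B\'ezout's theorem, which bounds the number of isolated solutions.
\end{proof}

\subsection{Total weight and number of components}

\begin{prop}\label{ends}
Each of the sets $\RR^n\backslash X$ and $\RR^n\cap X$ has at most $W/2$ bounded components.
\end{prop}

\begin{proof}
We use the following observation. Let $q_j\in\RR^n\backslash X$ be points with distinct abscissas, converging to $p\in X$, and such that each $q_j$ is a local extremum of $f$ on the hyperplane $\{x=x(q_j)\}$. Then $f_y(q_j)=0$, and infinitely many $q_j$ lie on one branch centered at $p$. This branch meets its conjugate infinitely often, so it is real. Infinitely many $q_j$ then lie on one of its half-branches. Along this half-branch $A$ is invertible, and it is semi-definite at the points $q_j$. Therefore the half-branch is definite.

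Let $\Omega$ be a bounded component of $\RR^n\backslash X$, and let $p\in X$ be the minimum point of $x$ on $\overline\Omega$. For $t$ slightly larger than $x(p)$, the slice $\Omega\cap\{x=t\}$ is non-empty and bounded, and $f$ vanishes on its boundary. Hence $|f|$ attains its maximum on this slice, at some point $q_t$. By (G4), $q_t$ tends to $p$ when $t$ tends to $x(p)$. We obtain a definite half-branch contained in $\Omega$, which leaves $p$ in the direction of increasing $x$, and along which $fA$ is negative definite. The maximum point of $x$ gives a second one, which leaves its center in the direction of decreasing $x$. As $\Omega$ varies, all these half-branches are distinct. A branch centered at a smooth point of $X$ contains at most one of them, because $f$ changes sign along it while $A$ stays invertible. Thus each branch $\beta$ contains at most $w(\beta)$ of them, and the first bound follows.

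Now let $Z$ be a bounded component of $\RR^n\cap X$, and let $p$ be the minimum point of $x$ on $Z$. Near $p$, the real zero set of $f$ coincides with $Z$. Hence $p$ is an isolated real zero of $f$ on the hyperplane $\{x=x(p)\}$. Since $n-1\geqslant2$ in our theorems, we may assume that $f(x(p),\cdot)$ is positive on a small closed ball $B$ around $y(p)$, except at its center. For $t$ slightly smaller than $x(p)$, the function $f(t,\cdot)$ has no zero on $B$. It attains its minimum on $B$ at an interior point, which tends to $y(p)$. We obtain a definite half-branch leaving $p$ in the direction of decreasing $x$. Likewise we obtain one leaving the maximum point in the direction of increasing $x$. As $Z$ varies, these half-branches are distinct. Two of them have the same center only if $Z$ is a point, and this point is then singular on $X$. Again each branch $\beta$ contains at most $w(\beta)$ of them.
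\end{proof}

\begin{rem}\label{remhalf}
We have $W\leqslant\sum_\beta e(\beta)\leqslant D$. With Lemma \ref{unbounded}, this proves \eqref{half} for $n\geqslant3$. The proof also works for $n=2$: the function $f(x(p),\cdot)$ cannot change sign on $B$, since the nearby functions $f(t,\cdot)$ have no zero there. In what follows, $n\geqslant3$.
\end{rem}

\subsection{Local computations}

We first determine the branches of order $2$ and weight $2$. A real node $p$ of $X$ is called \textit{elliptic} if $A(p)$ is definite. By the implicit function theorem, $\Gamma$ is smooth at such a point and is parametrized by $x$. Its unique branch at $p$ has $e=w=2$.

\begin{lem}\label{node}
If $e(\beta)=w(\beta)=2$, then the center of $\beta$ is an elliptic node.
\end{lem}

\begin{proof}
The center $p$ is a real singular point of $X$. Let $Q$ be the Hessian of $f$ at $p$, let $\gamma$ be a real parametrization of $\beta$, and let $v=\gamma'(0)$. As $e(\beta)=2$, we have $Q(v,v)\neq0$. Differentiating $f_y(\gamma(\tau))=0$ gives $Q(v,k)=0$ for every vertical $k$. So $Q(v,\cdot)$ is a non-zero multiple of $dx$, the vector $v$ is not vertical, and
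\begin{equation}\label{split}
Q=\langle Q(v,v)\rangle\oplus A(p).
\end{equation}
If $A(p)$ is invertible, it is definite by continuity, and $p$ is an elliptic node.

Assume that $A(p)$ has corank $r\geqslant1$. By \eqref{split}, $K_p=\ker A(p)$ is vertical, so (G3) applies. It first gives $r\leqslant\dim\Sing X\leqslant n-2$, and hence $A(p)\neq0$. Therefore the definite matrices $A(\gamma(\tau))$ have the same sign for $\tau>0$ and for $\tau<0$.

Condition (G3) also provides a real analytic arc $\sigma$ in $\Sigma_r^\circ$ such that $\sigma(0)=p$, the vector $k=\sigma'(0)$ lies in $K_p$, and $dx(\sigma''(0))\neq0$. Differentiating twice the identity $df_{\sigma(u)}(v)=0$ gives
$$d^3f_p(v,k,k)=-Q(v,\sigma''(0))\neq0.$$
The left-hand side is the derivative at $\tau=0$ of $A(\gamma(\tau))(k,k)$. This function vanishes at $\tau=0$, so it changes sign. We have a contradiction.
\end{proof}

Now assume that $n$ is odd, so that a definite matrix of size $n-1$ has positive determinant. Among the $e(\beta)$ solutions given by Lemma \ref{bezout}, let $r(\beta)$ be the number of real ones at which $\det A>0$, and let $i(\beta)$ be the number of non-real ones. These numbers do not depend on the small $\varepsilon>0$. An elliptic node is \textit{exceptional} if $f$ is negative on its two half-branches.

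\begin{lem}\label{local}
Let $n$ be odd. If $\beta$ is not centered at an exceptional node, then
$$w(\beta)\leqslant r(\beta)+\frac12i(\beta).$$
If it is, then $w(\beta)=r(\beta)+\frac12i(\beta)+1$, and the Morse index of $f$ at the center is odd.
\end{lem}

\begin{proof}
We may assume that $w=w(\beta)>0$, so that $\beta$ is real. Put $e=e(\beta)$. In a suitable real parameter, the solutions are given by $\pm\tau^e=\varepsilon$, and the real solutions correspond to the real roots. We distinguish four cases.
\begin{itemize}[label=-]
\item If $e=1$, the solution is real and $A$ is definite there. Thus $r=1=w$.
\item If $e\geqslant3$ is odd, then $\frac12i=\frac{e-1}2\geqslant1$, which is enough when $w=1$. When $w=2$, the real solution lies on a definite half-branch, so moreover $r=1$.
\item If $e$ is even and the sign is $+$, there is one real solution on each half-branch. Thus $r\geqslant w$.
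\item If $e$ is even and the sign is $-$, then $r=0$ and $\frac12i=\frac e2$. This is at least $w$, unless $e=w=2$.
\end{itemize}
By Lemma \ref{node}, the remaining situation is exactly that of an exceptional node. There $w=2$, $r=0$ and $i=2$. In \eqref{split} we have $Q(v,v)<0$, and $A(p)$ is definite. So the Morse index is $1$ or $n$.
\end{proof}

\section{Euler characteristic of a smoothing}

\subsection{Statement and vanishing cycles}

In this section $n=2m+1$. Let $G$ be a real form of degree $d$, let $M\geqslant2$ be an integer, and let $X_s$ be the hypersurface
\begin{equation}\label{family}
F-sX_0^d+s^MG=0.
\end{equation}
We assume that $X_s$ is nonsingular for small $s\neq0$, and write $h^{p,q}$ for its Hodge numbers. Each exceptional node costs one unit in Lemma \ref{local}. The next statement recovers this unit by strengthening the Petrovsky--Oleinik inequality.

\begin{prop}\label{euler}
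Assume that $X$ has $\nu$ nodes $p_1,\dots,p_\nu\in\RR^n$ at which $f$ has odd Morse index, the other singularities being arbitrary. Then, for small $s>0$,
$$\chi(\RR X_s)\leqslant h^{m,m}-2\nu+2m.$$
If $m=1$, then $\chi(\RR X_s)\leqslant h^{1,1}-2\nu$.
\end{prop}

\begin{rem}
Sharpening inequalities of this type by means of classes attached to the nodes goes back to Viro's work on nodal curves, see \cite{finashin}. Mixed Hodge structures were brought into the subject by Arnold \cite{arnold1978}.
\end{rem}

By the Morse lemma with a parameter, there are real analytic coordinates $u$ near $p_j$, depending on $s$, in which $X_s$ is given by
\begin{equation}\label{morse}
\pm u_1^2\pm\dots\pm u_n^2=\varphi(s),\qquad\varphi(s)=s+O(s^2).
\end{equation}
The number of minus signs is odd. For $s>0$, the vanishing sphere consists of the points where the coordinates with a plus sign are real and the others are purely imaginary. Conjugation acts on it as a product of an odd number of reflections, and so reverses its orientation.

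Fix a small $s>0$. Let $H=H^{2m}(X_s;\RR)$, and let $c$ be the involution of $H$ induced by conjugation. We extend it $\CC$-linearly to $H\otimes\CC$, where it exchanges $H^{p,q}$ and $H^{q,p}$. Let $\delta_j\in H$ be the Poincar\'e dual of the vanishing sphere at $p_j$. Conjugation preserves the orientation of $X_s$, whose complex dimension is even. Hence
$$c\,\delta_j=-\delta_j,\qquad\delta_j^2=(-1)^m\,2,\qquad\delta_j\cdot\delta_l=0\ \text{ for }j\neq l.$$
In particular, the classes $\delta_j$ are linearly independent. The cohomology of $X_s$ outside the middle degree has total dimension $2m$. The Lefschetz fixed point formula therefore gives
\begin{equation}\label{lefschetz}
\chi(\RR X_s)\leqslant\tr c+2m.
\end{equation}

\subsection{The case of surfaces}

\begin{proof}[Proof of Proposition \ref{euler} for $m=1$]
Let $H_-$ be the $(-1)$-eigenspace of $c$. On the real part of $H^{2,0}\oplus H^{0,2}$, the intersection form is positive definite and $c$ has trace zero. The hyperplane class is orthogonal to this space, has positive square, and lies in $H_-$. So $H_-$ contains a positive definite subspace of dimension $h^{2,0}+1$. It also contains the negative definite subspace spanned by the $\delta_j$. Hence $\dim H_-\geqslant h^{2,0}+1+\nu$, and
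$$\tr c=\dim H-2\dim H_-\leqslant h^{1,1}-2-2\nu.$$
We conclude by \eqref{lefschetz}.
\end{proof}

\subsection{Higher dimensions}

For $m\geqslant2$, the sign of the intersection form no longer distinguishes $H^{m,m}$ from the other Hodge components. We replace the Hodge structure of $X_s$ by one in which the $\delta_j$ have type $(m,m)$, using two standard results.

Let $\mathcal Y$ be a complex manifold with a projective morphism to a disk with coordinate $t$. Assume that the morphism is smooth over $t\neq0$, and that the central fiber $Y_0$ has simple normal crossings. Let $H$ be a real cohomology group of a fiber over a point $t>0$, and let $T$ be its monodromy. Choose $l\geqslant1$ such that $T^l$ is unipotent, and put $N=\log T^l$. For large real $\eta$, let $\Phi(\eta)$ be the Hodge filtration of the fiber over $t=e^{-2\pi l\eta}$, transported to $H\otimes\CC$ along the positive real axis.

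\begin{theo}[Schmid \cite{schmid}, Steenbrink, see {\cite[Chapter 11]{ps}}]\label{limit}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item The limit $\Phi_\infty=\lim_{\eta\to\infty}e^{-i\eta N}\Phi(\eta)$ exists. For large $\eta$, the filtration $e^{i\eta N}\Phi_\infty$ defines a pure Hodge structure on $H$, with the same Hodge numbers as $\Phi(\eta)$.
\item The specialization map from the cohomology of $Y_0$ to $H$ takes values in $\ker N$. It is a morphism of mixed Hodge structures, the Hodge filtration on $H$ being $\Phi_\infty$.
\end{enumerate}
\end{theo}

\begin{proof}[Proof of Proposition \ref{euler} for any $m$]
Put $s=t^2$ in \eqref{family}. By \eqref{morse}, the total space of the family has an ordinary double point at each $(p_j,0)$. We blow up these points. Near each exceptional quadric, the total space becomes smooth and the central fiber has simple normal crossings. We resolve the rest of the family without changing these neighborhoods or the fibers over $t\neq0$. This gives a family $\mathcal Y$ as above.

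Let $E_j\subset Y_0$ be the part of the $j$-th exceptional quadric which lies on no other component of $Y_0$. In the chart $u=\sqrt{\varphi(t^2)}\,u'$ of the blow-up, it is the affine quadric $\sum\pm u_k'^2=1$, and the family is a product near any compact subset of $E_j$. The space $H_c^{2m}(E_j)$ has dimension one, and is spanned by the class dual to the sphere. Since this sphere has non-zero self-intersection, the map $H_c^{2m}(E_j)\to H^{2m}(E_j)$ is an isomorphism. Hence $H_c^{2m}(E_j)$ is pure of weight $2m$, and so of type $(m,m)$. The composition
$$H_c^{2m}(E_j)\longrightarrow H^{2m}(Y_0)\longrightarrow H$$
sends the class of the sphere to $\pm\delta_j$. By Theorem \ref{limit}$(ii)$, we get $\delta_j\in\Phi_\infty^m$ and $N\delta_j=0$.

Fix a large $\eta$, and consider the pure Hodge structure $\Psi=e^{i\eta N}\Phi_\infty$. The real classes $\delta_j$ lie in $\Psi^m$, so they have type $(m,m)$ for $\Psi$.

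It remains to check that $c$ is compatible with $\Psi$. The fibers over $t>0$ are real, so $c\,\Phi(\eta')=\overline{\Phi(\eta')}$ for all large $\eta'$. Conjugation reverses the loop around $t=0$, so $cTc=T^{-1}$ and $cN=-Nc$. Therefore
$$c\,e^{-i\eta'N}\Phi(\eta')=e^{i\eta'N}\overline{\Phi(\eta')}=\overline{e^{-i\eta'N}\Phi(\eta')}.$$
In the limit we get $c\,\Phi_\infty=\overline{\Phi_\infty}$, and the same computation then gives $c\,\Psi=\overline\Psi$. Thus $c$ exchanges the components of types $(p,q)$ and $(q,p)$ of $\Psi$. Its trace on $H$ equals its trace on the component of type $(m,m)$. This component has dimension $h^{m,m}$ and contains $\nu$ independent anti-invariant vectors. So $\tr c\leqslant h^{m,m}-2\nu$, and we conclude by \eqref{lefschetz}.
\end{proof}

\section{Residues on the polar curve}

\subsection{Tight branches}

In this section $n=2m+2$ with $m\geqslant1$, and $d\geqslant3$. The real locus of a smoothing has odd dimension, so its Euler characteristic gives no information. We use instead the Euler--Jacobi formula, following the method of Petrovsky \cite{petrovsky}, Petrovsky--Oleinik \cite{po} and A.~Khovanskii \cite{khovanskii}. We insert in it a factor $f_{y_1y_1}$, which has the sign of $\det A$ whenever $A$ is definite.

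A branch is \textit{tight} if $w(\beta)=e(\beta)$. By Lemma \ref{node}, its center is a real smooth point of $X$ where $A$ is definite, or an elliptic node. Let $S$ be the set of these centers. Each $p\in S$ is the center of a single branch, of order $e_p\in\{1,2\}$. We put
$$L=\sum_{p\in S}e_p,\qquad a=m(d-2)-1,\qquad b=n(d-2)-a=\left(\frac n2+1\right)d-n-1.$$
Let $R$ be the number of tuples $(\alpha_1,\dots,\alpha_n)$ of non-negative integers with sum at most $a$, such that $\alpha_1\leqslant d-1$ and $\alpha_k\leqslant d-2$ for $k\geqslant2$. Then $R=v_nd^n+O(d^{n-1})$.

\begin{prop}\label{tight}
One has $L\leqslant D-R$.
\end{prop}

The nodes are handled by the following theorem. Notice that it allows $X$ to have non-isolated singularities elsewhere.

\begin{theo}[Musta\c t\u a--Popa {\cite[Corollary H]{mp}}]\label{independent}
Let $X\subset\CC P^n$ be a reduced hypersurface of degree $d$, with $n\geqslant3$. Its isolated singular points of multiplicity $2$ impose independent conditions on forms of any degree at least $\left(\lfloor\frac n2\rfloor+1\right)d-n-1$.
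\end{theo}

\subsection{Proof of the residue inequality}

\begin{proof}[Proof of Proposition \ref{tight}]
Each $p\in S$ is an isolated zero of the system $P=(f,f_{y_1},\dots,f_{y_{n-1}})$, with local algebra $\RR[x]/(x-x(p))^{e_p}$. Let $\mathcal A$ be the product of these local algebras, which has dimension $L$. For a polynomial $h$, let $\lambda(h)$ be the sum over $S$ of the Grothendieck residues of $h$ with respect to $P$. Since $A(p)$ is invertible, they can be computed along $\Gamma$:
\begin{equation}\label{residue}
\lambda(h)=\sum_{p\in S}\ \Res_{x=x(p)}\left.\frac{h}{f\det A}\right|_\Gamma dx.
\end{equation}
The pairing $\lambda(hh')$ is non-degenerate on $\mathcal A$.

Choose a sequence of generic real systems $P_j$ of degrees $(d,d-1,\dots,d-1)$ converging to $P$. The zero set $Z_j\subset\CC^n$ of $P_j$ consists of $D$ simple points, and there is no zero at infinity. Let $J_j$ be the Jacobian of $P_j$. For large $j$, let $S_j\subset Z_j$ be the set of the $L$ zeros close to $S$. We use three classical facts, see \cite[Chapter 5]{gh}.
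\begin{itemize}[label=-]
\item Residues are continuous: $\lambda_j(h)=\sum_{z\in S_j}h(z)/J_j(z)$ converges to $\lambda(h)$.
\item The Euler--Jacobi formula holds: $\sum_{z\in Z_j}h(z)/J_j(z)=0$ if $\deg h\leqslant n(d-2)$.
\item By the Koszul resolution of a complete intersection, the real polynomials of degree at most $a$ induce a space of functions on $Z_j$ of dimension $R$.
\end{itemize}
Fix a space $U$ of real polynomials which maps isomorphically onto $\mathcal A$, and a norm on $U$. For large $j$, the pairing $\lambda_j(hh')$ is non-degenerate on $U$. Hence restriction identifies $U$ with the space of functions on $S_j$ which commute with conjugation, as both have dimension $L$.

Assume that $R>D-L$. Vanishing on $Z_j\backslash S_j$ imposes at most $D-L$ linear conditions on a real polynomial. So there is a real polynomial $g_j$ of degree at most $a$ which vanishes on $Z_j\backslash S_j$ but not on all of $S_j$. After rescaling, it agrees on $S_j$ with an element $u_j\in U$ of norm $1$. We have $a+b=n(d-2)$ and $2a+(d-1)+(d-2)=n(d-2)-1$. The Euler--Jacobi formula, applied to $g_jk$ and to $g_j^2f_xf_{y_1y_1}$, gives
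$$\lambda_j(u_jk)=0\ \text{ whenever }\deg k\leqslant b,\qquad\lambda_j(u_j^2f_xf_{y_1y_1})=0.$$
Passing to a convergent subsequence, we find a non-zero $u\in U$ with
$$\lambda(uk)=0\ \text{ whenever }\deg k\leqslant b,\qquad\lambda(u^2f_xf_{y_1y_1})=0.$$

By \eqref{df} and \eqref{residue}, the last equality reads
$$\sum_{p\in S}e_p\,\frac{f_{y_1y_1}(p)}{\det A(p)}\,u(p)^2=0.$$
Each $A(p)$ is definite and of odd size, so all the coefficients are positive. Hence $u$ vanishes at every point of $S$. Its class in the local algebra is therefore zero at the smooth points of $X$, and of the form $\kappa_p(x-x(p))$ at the nodes. At a node, write $f|_\Gamma=\rho_p(x-x(p))^2+\cdots$ with $\rho_p\neq0$. The first equality becomes
$$\sum_{p\in S,\ e_p=2}\frac{\kappa_p}{\rho_p\det A(p)}\,k(p)=0\quad\text{whenever }\deg k\leqslant b.$$
By Theorem \ref{independent}, all the $\kappa_p$ are zero. So $u$ is zero in $\mathcal A$, which is a contradiction.
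\end{proof}

\section{Proof of the main results}

\subsection{Odd-dimensional spaces}

\begin{prop}\label{odd}
If $n=2m+1$, then
$$W\leqslant\frac{D+h^{m,m}}2+O(d^{n-2}).$$
If $n=3$, the inequality holds without the error term.
\end{prop}

\begin{proof}
Put $r=\sum_\beta r(\beta)$ and $i=\sum_\beta i(\beta)$, and let $\nu$ be the number of exceptional nodes. By Lemma \ref{local},
\begin{equation}\label{first}
2W\leqslant2r+i+2\nu.
\end{equation}

We first choose a smoothing. Let $\Pi$ be the base locus of the pencil $\{x=\text{const}\}$. Call a hypersurface of degree $d$ \textit{regular} if it is nonsingular, transverse to $\Pi$, and if its points of tangency with the pencil are non-degenerate. There are then exactly $D$ such points, and regularity is a non-empty Zariski open condition. Let $G$ be a real form defining a regular hypersurface. For each $\varepsilon$, the hypersurface $F-\varepsilon X_0^d+\delta G=0$ is regular for all but finitely many $\delta$.

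Consider the set of real pairs $(\varepsilon,\delta)$ for which this hypersurface is regular, has at least $i$ non-real points of tangency, and has at least $r$ points of tangency in $\RR^n$ where its vertical Hessian has positive determinant. This set is semi-algebraic. The solutions in Lemma \ref{bezout} are simple, so for each small $\varepsilon>0$ it contains $(\varepsilon,\delta)$ for all sufficiently small $\delta>0$. A positive semi-algebraic function of $\varepsilon$ is bounded below near $0$ by a power of $\varepsilon$. Hence there is an integer $M\geqslant2$ such that the set contains $(s,s^M)$ for all small $s>0$. We take the corresponding family \eqref{family}.

Let $B=\RR X_s\cap\Pi$. The blow-up of $\RR X_s$ along $B$ replaces $B$ by a circle bundle over $B$, so its Euler characteristic is $\chi(\RR X_s)-\chi(B)$. The pencil defines a Morse function from this blow-up to $\RR P^1$, whose critical points are the real points of tangency. By the Poincar\'e--Hopf theorem, $\chi(\RR X_s)-\chi(B)$ is the sum of the signs $(-1)^{\text{index}}$ of these points. As $n-1$ is even, the sign of a point of $\RR^n$ is that of the determinant of the vertical Hessian. There are at most $D-i$ real points of tangency, and at least $r$ of them have sign $+1$. Therefore
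\begin{equation}\label{second}
\chi(\RR X_s)-\chi(B)\geqslant r-(D-i-r)=2r+i-D.
\end{equation}
From \eqref{first} and \eqref{second} we get
$$2W\leqslant D+\big(\chi(\RR X_s)+2\nu\big)-\chi(B).$$

The exceptional nodes have odd Morse index by Lemma \ref{local}. So Proposition \ref{euler} bounds the middle term by $h^{m,m}+2m$, and by $h^{1,1}$ if $n=3$. Finally, $B$ is the real locus of a nonsingular hypersurface of degree $d$ in $\Pi$, so $\chi(B)=O(d^{n-2})$ by the Smith--Thom inequality. If $n=3$, then $B$ is a finite set and $\chi(B)\geqslant0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surfaces}]
The stated bound increases with $d$ and is clear for $d=1$, so we may assume that $f$ is square-free and that $d\geqslant2$. The closure of a bounded component is disjoint from the plane at infinity. Such a component remains a bounded component when this plane is moved slightly. We may therefore use coordinates as in Lemma \ref{generic}. We have $D=d(d-1)^2$ and $h^{1,1}=\frac13(2d^3-6d^2+7d)$. By Propositions \ref{ends} and \ref{odd}, the number of bounded components is at most
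$$\frac{D+h^{1,1}}4=\frac{5d^3-12d^2+10d}{12}.$$
The bounds on $M_3(d)$ and $M'_3(d)$ follow from Lemma \ref{unbounded}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n$ odd]
By Proposition \ref{odd} and \eqref{hodge}, we have $W\leqslant(1-v_n)d^n+O(d^{n-1})$. We conclude by Proposition \ref{ends} and Lemma \ref{unbounded}.
\end{proof}

\subsection{Even-dimensional spaces}

\begin{proof}[Proof of Theorem \ref{main} for $n$ even]
We may assume that $d\geqslant3$. A branch which is not tight satisfies $w\leqslant\min(2,e-1)$, and hence $w\leqslant\frac23e$. By Lemma \ref{bezout}, the orders of these branches add up to at most $D-L$. Using Proposition \ref{tight}, we get
$$W\leqslant L+\frac23(D-L)=D-\frac{D-L}3\leqslant D-\frac R3=\left(1-\frac{v_n}3\right)d^n+O(d^{n-1}).$$
We conclude again by Proposition \ref{ends} and Lemma \ref{unbounded}.
\end{proof}

\end{document}
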